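# Sharp criterion for red dominance, re-entrant superradiance and phase separation of a two-component Bose-Einstein condensate in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a transversely pumped cavity containing one red-detuned and one blue-detuned Bose-Einstein condensate, with arbitrary populations $N_j$, masses $m_j$ and light shifts $U_j$. Keeping all Bloch bands, we enclose both superradiant susceptibilities between closed-form bounds. The bounds hold at every pump depth and pump-cavity angle, and they merge for shallow and for deep lattices. They show that the red component dominates at every pump strength if and only if $N_1m_1U_1^2\ge N_2m_2U_2^2$. With a small red minority, a rising pump takes the mean-field ground state through the sequence normal, superradiant, normal, superradiant. For every mixture the transition is continuous at strong pumping, and we give an explicit condition under which it is first order. If $m_1U_1\ge m_2U_2$, red dominance extends to every Bragg peak of the ordered phase. All results are derived analytically.

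## I. Introduction

Quantum gases in optical resonators offer a controlled setting in which matter and light order together [1,2]. A transversely pumped Bose-Einstein condensate (BEC) forms a density grating above a threshold and scatters light collectively into the cavity [3,4]. A roton-type mode softens at this threshold [5]. The outcome depends on the sign of the atomic detuning. A red-detuned pump favors order more strongly as it deepens, whereas a blue-detuned pump acts through the $P$ band and supports order in a limited range of depths [6]. The treatment of Ref. [6] uses a numerical band sum and a two-band, weak-lattice expansion. For a red-detuned BEC, recent multimode numerics also found bistability and a tricritical point [7], in line with earlier results for fermions [8].

A second component adds spin order [9,10] and cavity-induced phase separation [11]. Lin, Qin and Liao [12] considered two condensates with opposite detunings. For equal masses, populations and couplings, at an angle of $60^\circ$, they found numerically that the red component controls the transition and that the normal phase does not return. They named unequal mixtures and finite temperature as extensions. To our knowledge, red dominance has not been proved even in the symmetric case, and the mixtures for which it holds have not been identified. Here we identify them exactly. We also obtain ground-state results that a quadratic Landau expansion cannot give.

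We proceed in four steps. Section II bounds the susceptibilities and derives the dominance criterion. Section III controls the energy at all cavity amplitudes and establishes re-entrance and the order of the transition. Section IV compares the density gratings of the two species and treats finite temperature. Section V relates the threshold to mode softening. A summary follows.

## II. Model and susceptibility bounds

We use the collisionless mean-field model of Ref. [12], with $\hbar$ and the optical wave number set to one. The angle between pump and cavity is $0<\theta\le\pi/2$, and we write $c=\cos\theta$, $s=\sin\theta$. The phases of the two standing waves are $u=x$ and $v=cx+sy$. Wave functions are $2\pi$-periodic in both, and

$$\partial_x=\partial_u+c\,\partial_v,\qquad \partial_y=s\,\partial_v .$$

Component $j$ has $N_j$ atoms, recoil energy $E_j=1/2m_j$ and light shift per photon $U_j>0$. Its Hamiltonian is

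$$H_j=-E_j\nabla^2\mp U_j\big|\sqrt P\cos u+\alpha\cos v\big|^2 .\tag{1}$$

Upper signs refer to the red component $j=1$ and lower signs to the blue component $j=2$. The pump intensity is $P$, and the cavity amplitude obeys

$$i\dot\alpha=-(\tilde\Delta_c+i\kappa)\alpha+\Theta_1+\Theta_2,\qquad \Theta_j=\mp N_jU_j\sqrt P\,\langle\cos u\cos v\rangle_j .\tag{2}$$

Here $\kappa$ is the decay rate and $\tilde\Delta_c=\Delta_c+N_1U_1\langle\cos^2v\rangle_1-N_2U_2\langle\cos^2v\rangle_2$ is the shifted cavity detuning. We define $\lambda_j=U_j/E_j$, so that $V_j=\lambda_jP$ is the pump depth in recoil units.

For the blue component we translate both $u$ and $v$ by $\pi/2$. In the empty cavity each species is then described, at its own depth, by

$$K=-\nabla^2+V\sin^2u-e_0(V).\tag{3}$$

The constant $e_0$ is chosen so that the positive normalized ground state $\psi(u)$ satisfies $K\psi=0$. The two species couple to the cavity through $O_1=\cos u\cos v$ and $O_2=\sin u\sin v$. The normal phase becomes unstable when [6,12]

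$$-4\mathcal F\tilde\Delta_c>\tilde\Delta_c^2+\kappa^2,\qquad \mathcal F=f_1+f_2,\tag{4}$$

$$f_j=N_jU_jV_j\,\chi_j(V_j),\qquad \chi_j=\langle O_j\psi|K^{-1}|O_j\psi\rangle .\tag{5}$$

Let $\langle\cdot\rangle$ denote the average with weight $\psi^2$. Writing a general state as $\phi\psi$ turns Eq. (5) into

$$\chi_j=\max_\phi\big[2\langle O_j\phi\rangle-D_c(\phi)\big],\qquad D_c(\phi)=\langle\phi_u^2+\phi_v^2+2c\,\phi_u\phi_v\rangle,\tag{6}$$

where $\phi$ is real and the subscripts $u,v$ denote derivatives.

The bounds will involve the Mathieu characteristic values $a_0<b_1<a_1<b_2$ at $q=V/4$ [13]. We have $e_0=V/2+a_0$, and we set

$$\sigma_2=\langle\sin^2u\rangle=e_0'(V),\quad \sigma_1=1-\sigma_2,\quad \gamma_1=b_1-a_0,\quad \gamma_2=a_1-a_0 .\tag{7}$$

Thus $\gamma_1$ and $\gamma_2$ are the lowest excitation energies of even and odd functions of $u$ that change sign under $u\to u+\pi$. They mark the top of the $S$ band and the bottom of the $P$ band.

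For a lower bound we use a trial function of Feynman type [14], $\phi=A_-\cos(u-v)+A_+\cos(u+v)$. Since $\psi$ does not depend on $v$, the bracket in Eq. (6) equals

$$\sigma_j(A_-\pm A_+)-(1-c)A_-^2-(1+c)A_+^2 .$$

Its maximum is $\sigma_j^2/2s^2$.

For an upper bound we split $\phi=\phi^e+\phi^o$ into parts even and odd in $v$. Parity and the Cauchy-Schwarz inequality give

$$\begin{aligned}D_c(\phi)&=D_0(\phi^e)+D_0(\phi^o)+2c\langle\phi^e_u\phi^o_v+\phi^e_v\phi^o_u\rangle\\&\ge D_0(\phi^e)+D_0(\phi^o)-2c\sqrt{D_0(\phi^e)D_0(\phi^o)}\\&\ge s^2\max\{D_0(\phi^e),D_0(\phi^o)\}.\end{aligned}$$

Now $O_1$ couples only to $\phi^e$, and $O_2$ only to $\phi^o$. Hence $\chi_j$ is at most $s^{-2}$ times its value at $\theta=\pi/2$. At that angle $O_j\psi$ lies in a symmetry sector where $K\ge1+\gamma_j$, and its squared norm is $\sigma_j/2$. For every depth and angle we therefore have

$$\boxed{\frac{\sigma_j^2}{2\sin^2\theta}\le\chi_j\le\frac{\sigma_j}{2(1+\gamma_j)\sin^2\theta}}\tag{8}$$

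The bounds merge at both ends of the depth range. For small $q$, the expansions $a_0=-q^2/2+O(q^4)$ and $b_1,a_1=1\mp q-q^2/8+O(q^3)$ [13] show that their ratio is $1+V^2/256+O(V^3)$. For large $V$ one has [13]

$$e_0=\sqrt V-\tfrac14+o(1),\qquad\gamma_1\to0,\qquad\gamma_2\sim2\sqrt V .\tag{9}$$

Concavity of $e_0$ then gives $\sigma_2\sim1/(2\sqrt V)$, and Eq. (8) yields

$$\chi_1\to\frac1{2s^2},\qquad V\chi_2\to\frac1{8s^2}\qquad(V\to\infty).\tag{10}$$

So $f_1$ grows without limit, while $f_2$ saturates at the nonzero value $N_2U_2/8s^2$.

To compare the species, consider $\psi''=(V\sin^2u-e_0)\psi$ on $(0,\pi/2)$ for $V>0$. The right side changes sign once, from negative to positive, and $\psi'$ vanishes at both ends. Hence $\psi'<0$ in between, which gives $\sigma_2<1/2<\sigma_1$. It also gives

$$K(\psi\sin u)=\psi\sin u-2\psi'\cos u>\psi\sin u .$$

The eigenfunction belonging to $\gamma_2$ is positive on this interval and obeys the same boundary conditions as $\psi\sin u$. Integrating against it shows that $\gamma_2>1$. Equation (8) now implies, for any two positive depths,

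$$\chi_2(V_2)<\frac{\sigma_2(V_2)}{4s^2}<\frac1{8s^2}<\chi_1(V_1).\tag{11}$$

Inserting this into Eq. (5), we find

$$\frac{f_1}{f_2}=R\,\frac{\chi_1(V_1)}{\chi_2(V_2)}>\frac{R}{2\sigma_2(V_2)}>R,\qquad R=\frac{N_1m_1U_1^2}{N_2m_2U_2^2}.\tag{12}$$

Both $\chi_j$ tend to $1/8s^2$ as $P\to0$, so $f_1/f_2\to R$ in that limit. This proves our central result, valid at every angle:

$$\boxed{f_1>f_2\ \text{ for all }P>0\quad\Longleftrightarrow\quad N_1m_1U_1^2\ge N_2m_2U_2^2}\tag{13}$$

The mixture of Ref. [12] has $R=1$ and lies exactly on the border. For $R<1$ the blue component dominates at weak pumping, and the red one has taken over once $\sigma_2(V_2)\le R/2$.

As a check, take the symmetric mixture in a shallow lattice. There $\sigma_{1,2}\simeq1/2\pm V/16$ and $f_1/f_2\simeq(\sigma_1/\sigma_2)^2$. The ratio reaches 2 at $V\simeq8(3-2\sqrt2)\simeq1.37$, in agreement with the numerical value $1.4$ of Ref. [12].

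## III. Phase diagram and order of the transition

Equation (4) tests only small cavity fields. To find the ground state we set $\kappa=0$ and minimize the energy over all $\alpha$. The lowest eigenvalue of $H_j$ is even and concave in the coefficient of $\cos u\cos v$. At fixed $|\alpha|$ it is therefore smallest for real $\alpha$, and we take $\alpha\ge0$.

Put $p=\sqrt V$, and let $\delta_1(V,w)$ and $\delta_2(V,w)$ be the lowest eigenvalues of

$$K-2pwO_1-w^2\cos^2v\qquad\text{and}\qquad K+2pwO_2+w^2\sin^2v .$$

We separate their quadratic parts by writing $\delta_j=(\mp\frac12-4V\chi_j)w^2+\Gamma_j$. With $w_j=\sqrt{\lambda_j}\,\alpha$, the energy relative to the normal phase is

$$\varepsilon=-\Delta_c\alpha^2+\sum_jN_jE_j\delta_j(V_j,w_j)=(\Delta_L-\Delta_c)\alpha^2+\sum_jN_jE_j\Gamma_j .\tag{14}$$

Here $\Delta_L=\frac12(N_2U_2-N_1U_1)-4\mathcal F$ is the Landau boundary. We need bounds on $\Gamma_j$ that hold for all $w$. Below, $C$ denotes positive constants independent of $V$, and $o(1)$ refers to $V\to\infty$.

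We start with the operator $-s^2\partial_v^2-b\cos v$, $b>0$, and call its lowest eigenvalue $-\rho_0$. Its ground state has Fourier coefficients $\varphi_k=\varphi_{-k}>0$. The ratios $r_k=b\varphi_k/2\varphi_{k-1}$ satisfy

$$r_1=\rho_0/2,\qquad r_{k+1}=s^2k^2+\rho_0-\frac{b^2}{4r_k}.$$

If $r_2\ge r_1$, induction gives $r_{k+2}-r_{k+1}\ge(2k+1)s^2$, and the state cannot be normalized. Hence $r_2<r_1$, which means $\rho_0^2+2s^2\rho_0<b^2$. For any real $b$ and $v_0$ it follows that

$$-s^2\partial_v^2+b\cos(v-v_0)\ge-\rho(b),\qquad\rho(b)=\sqrt{s^4+b^2}-s^2\le\frac{b^2}{2s^2}.\tag{15}$$

The identity $D_c=\langle(\phi_u+c\phi_v)^2+s^2\phi_v^2\rangle$ shows that $K\ge-s^2\partial_v^2$. Applying Eq. (15) at fixed $u$ gives

$$\delta_1\ge-w^2-\rho(2pw),\qquad\delta_2\ge-\rho(2pw).\tag{16}$$

We also need a spectral gap. The ground states are invariant under $(u,v)\to(u+\pi,v+\pi)$. In this sector, states with nonzero momentum in $v$ have $K\ge s^2$. The other excited states are $\pi$-periodic in $u$ and have $K\ge b_2-a_0>\gamma_2>1$. The gap is thus at least $s^2$ at every depth.

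For the red component, set $h=pw$. Equations (10) and (16) and the identity $\rho^2+2s^2\rho=b^2$ give

$$\Gamma_1\ge\frac{\rho(2h)^2}{2s^2}-o(1)\,h^2\tag{17}$$

uniformly in $h$. The perturbation is bounded in terms of $h$ and the gap is uniform. Analytic perturbation theory [15] therefore gives $\Gamma_1=k(V)h^4+O(h^6)$ uniformly for $V\ge1$. The first term in Eq. (17) equals $2h^4/s^6+O(h^6)$. Comparing the two expressions at one small fixed $h$ shows that $k(V)\ge s^{-6}$ for large $V$. We use the series below a small fixed value of $h$ and Eq. (17) above it. For all large $V$ and all $h$ this yields

$$\Gamma_1\ge C^{-1}\min(h^4,h^2).\tag{18}$$

For the blue component, $\delta_2+e_0$ is the lowest eigenvalue of $-\partial_x^2-s^2\partial_v^2+\mathcal E^2$, where $\mathcal E=p\sin u+w\sin v$. For any smooth real periodic function $B$, positivity of $(-\partial_x+B)(\partial_x+B)$ implies

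$$-\partial_x^2+\mathcal E^2\ge Y_B\equiv\mathcal E^2+\partial_xB-B^2 .\tag{19}$$

The choice $B=\mathcal E\cos u$ gives

$$Y_B=p-1+(\mathcal E\sin u-1)^2+w(\sin u\sin v+c\cos u\cos v).$$

Since $e_0\le p$ for large $V$, we obtain for all real $w$

$$\delta_2\ge-1-|w| .\tag{20}$$

Taking $w=1$ and $w=-1$ shows that $-(K+3)\le2pO_2\le K+3$. The perturbation is thus form-bounded uniformly in $V$. Together with the gap, this makes $\delta_2$ analytic and bounded in a disc $|w|<w_0$ that does not depend on $V$ [15]. As $\delta_2$ is even, $|\Gamma_2|\le Cw^4$ for small $w$.

Intermediate fields, $w\le w_{\max}$ with $w_{\max}$ fixed, require a sharper choice. Let $t=\sin^2u$ and $\xi=(1+t/2)\cos u$, so that

$$1-\xi^2=\tfrac34t^2+\tfrac14t^3,\qquad\xi'=-\tfrac32t\sin u .$$

With $B=\xi\mathcal E-\frac14\sin u\cos u$ one finds

$$\begin{aligned}Y_B={}&p\xi^2-\tfrac14+cw\xi\cos v+(1-\xi^2)\mathcal E^2+\xi'\mathcal E\\&+\tfrac12w\xi\sin u\cos u\sin v+\tfrac t2-\tfrac1{16}t(1-t).\end{aligned}$$

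Using $\mathcal E^2\ge p^2t/2-w^2$, we get

$$Y_B\ge p-\tfrac14+cw\xi\cos v+\Big[\tfrac38p^2t^3-\tfrac52pt^2-C\sqrt t\Big],$$

where $C$ depends on $w_{\max}$. The bracket is at least $-o(1)$ for $t\le p^{-3/5}$. For larger $t$ it is positive once $p$ is large. Equations (9) and (15), with $|\xi|\le1$, then give $\delta_2\ge-c^2w^2/2s^2-o(1)$. By Eq. (10), the quadratic coefficient of $\delta_2$ tends to $-c^2/2s^2$. Hence $\Gamma_2\ge-o(1)$ uniformly for $w\le w_{\max}$.

We now combine the three ranges. Given any tolerance, the quartic bound makes the negative part of $\Gamma_2/w^2$ smaller than it for small $w$. Equation (20) does so for large $w$, and the last estimate does so on the remaining compact interval. For all large $V$, uniformly in $w$,

$$\Gamma_2\ge-o(1)\,w^2\qquad\text{and}\qquad\Gamma_2\ge-Cw^4 .\tag{21}$$

These estimates have three consequences for the phase diagram.

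*Strong pumping.* Fix any mixture and let $h=\sqrt{V_1}\,w_1$. Then $w_2^2=\lambda_2h^2/(\lambda_1^2P)$, so Eqs. (18) and (21) give

$$\sum_jN_jE_j\Gamma_j\ge C^{-1}\min(h^4,h^2)$$

for large $P$. If $\Delta_c\le\Delta_L$, the only minimizer of Eq. (14) is $\alpha=0$. If $\Delta_c$ is slightly larger, a minimizer has $\varepsilon<0$. It is therefore nonzero and obeys $\min(h^2,1)\le C(\Delta_c-\Delta_L)$. Thus *for every mixture at sufficiently strong pumping, the Landau boundary is the exact ground-state boundary and the transition is continuous.*

*Re-entrance.* A constant trial state gives $e_0\le V/2$, so $e_0-\sqrt V\le-1/2$ at $V=1$. By Eq. (9) this difference tends to $-1/4$. Its derivative is therefore positive at some depth $V_a$, which means $2\sqrt{V_a}\,\sigma_2(V_a)>1$. Equation (8) then gives $V_a\chi_2(V_a)>1/8s^2$, so $f_2$ overshoots its limiting value. We can consequently choose

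$$\Delta_c=-d\,N_2U_2,\qquad\frac{c^2}{2s^2}<d<4V_a\chi_2(V_a)-\frac12 .\tag{22}$$

Take $d'$ with $c^2/2s^2<d'<d$. By Eq. (21) there is a depth $V_b>V_a$ at which $\delta_2\ge-d'w^2$ for all $w$. None of these choices involves $N_1$. Now let $N_1/N_2$ be small and positive, and raise the pump.

1. For small $P$, Eq. (16) gives $\varepsilon\ge[dN_2U_2-N_1U_1-O(P)]\alpha^2$. The ground state is normal.
2. At $V_2=V_a$, Eq. (22) gives $\Delta_L<\Delta_c$. The ground state is superradiant.
3. At $V_2=V_b$, we have $\varepsilon\ge[(d-d')N_2U_2-N_1U_1(1+2V_1/s^2)]\alpha^2$. The ground state is normal again.
4. For large $P$, $f_1$ diverges and $\Delta_L<\Delta_c$. The ground state is superradiant again.

Hence *at every angle, and for any masses and light shifts, a sufficiently small red minority gives the ground-state sequence normal, superradiant, normal, superradiant.*

The overshoot can be quantified from the tabulated values $a_0(1)=-0.4551$, $a_0(2)=-1.5140$, $a_0(4)=-4.2805$, $a_0(5)=-5.8000$ and $a_1(5)=1.8582$ [13]. The mean value theorem for $e_0$ as a function of $\sqrt V$, combined with Eq. (8), gives $8s^2V\chi_2>1.29$ somewhere in $4<V<8$. Concavity gives $\sigma_2(20)\le[e_0(20)-e_0(16)]/4$, and so $8s^2V\chi_2<1.12$ at $V=20$. Equation (8) also gives $8s^2f_1\le4RV_2N_2U_2$. Therefore $R\le1/500$ suffices for $\mathcal F$ to be nonmonotonic at every angle. If also $\kappa<N_2U_2/4s^2$, the lossy threshold (4) is crossed at least three times at a suitable fixed detuning.

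*First-order transition.* At fixed $V$, consider the limit $w\to\infty$. For the red component we use a product of cut-off Gaussians centered at $u=v=0$, with widths $w^{-1/4}$ in $u$ and $w^{-1/2}$ in $v$. For the blue component we use $\psi(u)$ times the same function $e^{-wv^2/2}$ of $v$. These trial states, together with the minima of the potentials, give

$$-w^2-2pw\le\delta_1\le-w^2-(2p-1)w+O(\sqrt w),\qquad -e_0\le\delta_2\le w+O(1).\tag{23}$$

The atomic energy per photon, $\mathcal D(\alpha)=\alpha^{-2}\sum_jN_jE_j\delta_j$, thus tends to $\Delta_L$ at $\alpha=0$ and to $-N_1U_1$ at infinity. A ground state exists for $\Delta_c<-N_1U_1$, which covers the cases above. The energy is unbounded below for $\Delta_c>-N_1U_1$. This is the instability familiar from a single red component [7,16], and the blue atoms do not move it.

The true phase boundary is $\Delta_c=\inf\mathcal D$. Suppose that

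$$2N_1U_1\sqrt P>\sum_jN_j\sqrt{E_jU_j}\qquad\text{and}\qquad8\mathcal F<N_1U_1+N_2U_2 .\tag{24}$$

By Eq. (23), the first inequality makes $\mathcal D<-N_1U_1$ at large $\alpha$. The second states that $\Delta_L>-N_1U_1$. The minimum of $\mathcal D$ then lies below both limits and is attained at a finite nonzero $\alpha$. Thus *under condition (24), the ground-state field jumps as $\Delta_c$ is raised, before the Landau boundary is reached.*

For an example, take equal masses and light shifts, $N_2\le0.4N_1$, $V=1/2$ and $\theta\ge60^\circ$. The first inequality holds because $\sqrt2>1.4$. Equation (15) with $s^2$ replaced by 4 gives $e_0\ge V/2-V^2/32$. Concavity then gives $\sigma_2\ge2[e_0(1)-e_0(1/2)]\ge7/16$, and we also have $\gamma_1\ge1-e_0\ge3/4$. Equations (8) and (11) yield $8V\chi_2<8V\chi_1\le6/7$, which proves the second inequality.

## IV. Phase separation and Bragg amplitudes

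We next compare the two densities at arbitrary complex $\alpha$. The tool is Ginibre's duplication method for plane rotators [17,18], which we apply to atomic ground states. Consider

$$H=-\nabla^2-\sum_{\mathbf G}J_{\mathbf G}\cos\mathbf G\cdot\mathbf r,$$

with a finite sum over reciprocal vectors. Let $H'$ be a second such operator, acting on $\mathbf r'$, with $|J'_{\mathbf G}|\le J_{\mathbf G}$. Shift both so that their ground energies vanish, and let $\Omega(\mathbf r,\mathbf r')$ be the product of their positive ground states.

Substitute $\mathbf r=\mathbf a-\mathbf b$ and $\mathbf r'=\mathbf a+\mathbf b$, which preserves averages over the periodic cell. Let $\mathcal C$ be the closed cone of functions that become positive semidefinite kernels in $(\mathbf a,\mathbf b)$. Its members have nonnegative averages. By the Schur product theorem, products of bounded members are members. For $|J'|\le J$ the cone contains

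$$J\cos\mathbf G\cdot\mathbf r+J'\cos\mathbf G\cdot\mathbf r'=(J+J')\cos\mathbf G\cdot\mathbf a\,\cos\mathbf G\cdot\mathbf b+(J-J')\sin\mathbf G\cdot\mathbf a\,\sin\mathbf G\cdot\mathbf b .\tag{25}$$

Free imaginary-time evolution preserves $\mathcal C$, because $\nabla_{\mathbf r}^2+\nabla_{\mathbf r'}^2=(\nabla_{\mathbf a}^2+\nabla_{\mathbf b}^2)/2$. By the Trotter formula, $T=e^{-\tau(H+H')}$ preserves it too. Applying $T$ to the constant function and letting $\tau\to\infty$ shows that $\Omega\in\mathcal C$.

Write $X=\cos\mathbf G\cdot\mathbf r$ and $Z=\cos\mathbf Q\cdot\mathbf r$ for any two reciprocal vectors, with primes for the second system. Equation (25) gives $\langle\Omega|X\pm X'|\Omega\rangle\ge0$ for both signs. For the correlation function $S_{\mathbf{GQ}}(\tau)=\langle Xe^{-\tau H}Z\rangle$ it gives

$$S_{\mathbf{GQ}}\pm S'_{\mathbf{GQ}}=\tfrac12\langle\Omega|(X+X')T(Z\pm Z')+(X-X')T(Z\mp Z')|\Omega\rangle\ge0 .$$

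We conclude that

$$|\langle X'\rangle|\le\langle X\rangle,\qquad|S'_{\mathbf{GQ}}(\tau)|\le S_{\mathbf{GQ}}(\tau).\tag{26}$$

Return to the untranslated coordinates of Eq. (1), and use the $\mathbb Z_2$ symmetry to choose $\operatorname{Re}\alpha\ge0$. Up to a constant, the potential in $H_j/E_j$ is

$$\mp\lambda_j\Big\{\tfrac P2\cos2u+\tfrac{|\alpha|^2}2\cos2v+\sqrt P\operatorname{Re}\alpha\,[\cos(u+v)+\cos(u-v)]\Big\}.$$

If $\lambda_1\ge\lambda_2$, that is $m_1U_1\ge m_2U_2$, Eq. (26) applies. The Fourier amplitudes of the normalized densities then satisfy

$$\boxed{\hat n_1(\mathbf G)\ge|\hat n_2(\mathbf G)|\quad\text{for all }\mathbf G,\ P,\ \alpha,\ \theta}\tag{27}$$

The condition $\lambda_1\ge\lambda_2$ is also necessary, because $|\langle\cos2u\rangle_j|\simeq V_j/8$ at $\alpha=0$ and weak pumping.

Equation (27) holds at any $\kappa$, in every stationary state in which each species occupies its lowest orbital. Both $n_1-n_2$ and $n_1+n_2$ have nonnegative Fourier coefficients. The density difference and the density sum therefore both peak at the brightest sites of the light field, where the red atoms gather. If also $N_1U_1\ge N_2U_2$, then $|\Theta_1|\ge|\Theta_2|$ throughout the superradiant phase.

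Equation (26) also compares the operator $K$ at two different depths. Label the wave vectors of $\cos(u\pm v)$ by $\pm$. Then

$$\chi_{1,2}=\frac14\int_0^\infty(S_{++}+S_{--}\pm2S_{+-})\,d\tau,\tag{28}$$

and each $S$ is nonnegative and nondecreasing in $V$. Hence $\chi_1$ and $\chi_1+\chi_2$ are nondecreasing. For $\lambda_1=\lambda_2$ and $R\ge1$,

$$\mathcal F=N_2U_2V\,[(R-1)\chi_1+(\chi_1+\chi_2)]$$

is thus strictly increasing. *For these mixtures, which include that of Ref. [12], a rising pump crosses the threshold (4) exactly once at every angle and every $\tilde\Delta_c<0$.*

Red dominance in the symmetric mixture also survives at any temperature $1/\beta$. Take each species to be an ideal Bose gas in a periodic box commensurate with both waves. The equilibrium threshold then involves the static thermal susceptibilities [19]. After the translation used in Eq. (3), both species have the same many-body Hamiltonian $\mathcal H$. With $X_\pm=\sum_i\cos(u_i\pm v_i)$, the difference $f_1-f_2$ is a positive multiple of

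$$\int_0^\beta\operatorname{Tr}\big[e^{-(\beta-\tau)\mathcal H}X_+e^{-\tau\mathcal H}X_-\big]\,d\tau .$$

In the bosonic plane-wave occupation basis, all entries of $X_\pm$ and all off-diagonal entries of $-\mathcal H$ are nonnegative. Every term in the trace is then nonnegative, and $f_1\ge f_2$ at all temperatures, depths and angles.

## V. Mode softening

It remains to confirm that Eq. (4) is the dynamical boundary when all bands are kept. We linearize Eqs. (1) and (2) about the normal phase in the usual way [3,12], with time dependence $e^{zt}$. Eliminating the atoms gives

$$(z+\kappa)^2+\tilde\Delta_c^2+4\tilde\Delta_c\sum_n\frac{g_n\omega_n}{\omega_n^2+z^2}=0 .\tag{29}$$

The sum runs over the excited states of both species. Their excitation energies are $\omega_n$, and $g_n=N_jU_j^2P|\langle n|O_j|\psi\rangle|^2$. At $z=0$ the sum equals $\mathcal F$.

Let $\tilde\Delta_c<0$ and $\operatorname{Re}z>0$. The imaginary part of Eq. (29) reads

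$$\operatorname{Im}z\Big[\kappa+\operatorname{Re}z+4|\tilde\Delta_c|\operatorname{Re}z\sum_n\frac{g_n\omega_n}{|\omega_n^2+z^2|^2}\Big]=0,$$

so $z$ must be real. For real $z\ge0$ the left side of Eq. (29) increases strictly to infinity. There is therefore exactly one growing mode when Eq. (4) holds, and none otherwise. Every change of stability occurs through a zero-frequency mode. In the re-entrant mixtures this mode softens at least three times during one pump ramp.

At threshold the soft mode displaces condensate $j$ by an amount proportional to $\lambda_jK^{-1}O_j\psi$. The number of atoms it excites is proportional to $N_j\lambda_j^2$ times the integral (28) with an extra factor $\tau$. By Eq. (26), the mode contains at least as many red as blue atoms whenever $\lambda_1\ge\lambda_2$ and $N_1\lambda_1^2\ge N_2\lambda_2^2$.

## VI. Summary and Outlook

The single ratio $R=N_1m_1U_1^2/N_2m_2U_2^2$ decides whether the red component dominates the superradiant susceptibility at all pump strengths. The criterion $R\ge1$ follows from the all-band bounds (8), which also apply to single-component gases. For the symmetric mixture, the red dominance and monotonicity found numerically in Ref. [12] hold at every depth and angle. Dominance extends there to every Bragg peak of the ordered phase and to the susceptibility at finite temperature. Unequal mixtures can behave differently: a small red minority produces a second superradiant region, and a red majority can make the transition first order.

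The re-entrant regime is relevant to the Rb-Sr mixture proposed in Ref. [12], where Rb is the blue component. Its light shift grows as the pump approaches the D2 line, so $R$ can be made small at equal populations.

Our results concern the homogeneous collisionless mean-field model, and the ground-state results assume $\kappa=0$. The sufficient value $R\le1/500$ is not optimal. We have not proved that $\mathcal F$ is monotonic for $R\ge1$ when $\lambda_1\ne\lambda_2$. We have also not determined the order of the symmetric mixture's transition at moderate pumping, or the dynamical stability of the ordered states. These questions and the effect of contact interactions remain for future work.
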